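\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\oo}{{\cal O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Dim}{Dim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{The two-dimensional tame symbol from an explicit cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k((t))$ be a one-dimensional local field with valuation $\nu$. Its tame symbol sends $f,g$ to the residue class of
$$
(-1)^{\nu(f)\nu(g)} f^{\nu(g)} g^{-\nu(f)} .
$$
Arbarello, De Concini and Kac \cite{ACK}, following Tate's treatment of residues \cite{T}, showed that up to sign this is a commutator in a central extension made from determinants.

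For $K=k((t_1))((t_2))$, Osipov \cite{O} used Kapranov's dimension and determinantal theories \cite{Ka} to define a central extension $G_L$ of $K^*$ by $\Z$ and a group-like monoidal groupoid $C_L$ over $K^*$. His main result \cite[Theorems 1--3]{O} expresses the two-dimensional tame symbol through their commutators; for $G_L$ see also \cite{O2}. The proof takes from Breen \cite{Br} that the commutator of $C_L$ is trilinear and alternating. It then decomposes $K^*$ into a product and goes through the resulting cases, using statements on change of lattice and on splitting. Later the symbol was obtained from central extensions by Picard groupoids \cite{OZ} and by $K$-theory spectra \cite{BGW}. An analytic analogue of $C_L$ is studied in \cite{KNW}.

In this note we prove Osipov's theorems by a direct calculation. The subring $k[[t_1]]((t_2))$ gives a lifting of every element of $K^*$ to $G_L$ and to $C_L$. The cocycles of these liftings turn out to be
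\begin{equation} \label{cocycles}
-\nu_1(a)\nu_2(b) \qquad \mbox{and} \qquad \lambda(a)^{-\nu_1(b)\nu_2(c)} ,
\end{equation}
where $\lambda(a)\,t_1^{\nu_1(a)}t_2^{\nu_2(a)}$ is the leading term of $a$. Both commutators can be read off from (\ref{cocycles}), for all arguments and all lattices at once. We need no theorem on monoidal groupoids, no decomposition of $K^*$ and no list of cases, and from \cite{O} we take only definitions. The reciprocity laws are not considered here.

The wedge products of monomials that we use are familiar from dimension one \cite{ACK}. Formula (\ref{cocycles}) is a cup product, and over the complex numbers Parshin symbols were described by cup products, in Deligne cohomology, in \cite{BM}. For the relation of the first cocycle, that of the discrete Heisenberg group, to two-dimensional local fields see \cite{OP}. The sign of the symbol was studied as a function of vectors over $\Z/2$ by Khovanskii \cite{Kh}, and we take the same point of view.

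In sections \ref{com} and \ref{gro} we recall the definitions.

In section \ref{two} we prove the three theorems.

In section \ref{signs} we supply a choice of signs which the definition of $C_L$ requires and which is not specified in \cite{O}. The proof in section \ref{two} is valid for every such choice.

\section{Commensurability and relative theories} \label{com}

Let $k$ be any field, $K=k((t_1))((t_2))$ and $\oo_K=k((t_1))[[t_2]]$. A {\em lattice} is one of the subspaces $t_2^j\oo_K$. A {\em subquotient} is a space $V=A/P$, where $P\subset A$ are lattices. It is finite-dimensional over $k((t_1))$, and it is filtered with {\em layers} $t_2^j\oo_K/t_2^{j+1}\oo_K$. Let $\Gr(V)$ be the set of $k[[t_1]]$-submodules of $V$ generated by a $k((t_1))$-basis.

For $U_1,U_2\in\Gr(V)$ take $W\in \Gr(V)$ contained in both, and put
$$
[U_1|U_2]=\dim_k U_2/W-\dim_k U_1/W, \quad
(U_1|U_2)=\Hom_k(\det U_1/W,\det U_2/W).
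$$
For $W'\subset W$ we identify $\det U/W'=\det U/W\otimes\det W/W'$, so the line $(U_1|U_2)$ does not depend on $W$. There is a composition $(U_1|U_2)\otimes(U_2|U_3)\to(U_1|U_3)$.

\begin{defin}[\cite{Ka}]
A dimension theory on $V$ is a function $d:\Gr(V)\to\Z$ with $d(U_2)=d(U_1)+[U_1|U_2]$. A determinantal theory on $V$ is a family of $k$-lines $\D(U)$, $U\in\Gr(V)$, with isomorphisms $\D(U_1)\otimes(U_1|U_2)\to\D(U_2)$ compatible with composition.
\end{defin}

These theories form a $\Z$-torsor $\Dim(V)$ and a $k^*$-gerbe $\Det(V)$, that is, a connected groupoid whose automorphisms are the scalars. A theory is determined by its value at one $U$. Hence nothing changes if, as in \cite{O}, all commensurable $k$-subspaces are added to $\Gr(V)$. Each $U$ gives theories $d_U=[U|\,\cdot\,]$ and $\D_U=(U|\,\cdot\,)$, and
\begin{equation} \label{yoneda}
d_{U_2}=d_{U_1}+[U_2|U_1], \qquad \Hom(\D_{U_1},\D_{U_2})=(U_2|U_1)\setminus 0 .
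\end{equation}
An element $a\in K^*$ carries all these objects from $A/P$ to $aA/aP$. In particular $a\,d_U=d_{aU}$ and, canonically, $a\D_U=\D_{aU}$.

Lattices $Q\subset P\subset A$ give an exact sequence $0\to P/Q\to A/Q\to A/P\to 0$. For $U\in\Gr(A/Q)$ let $U'=U\cap (P/Q)$, and let $U''$ be the image of $U$ in $A/P$. Then $[U_1|U_2]=[U_1'|U_2']+[U_1''|U_2'']$, and the exterior product gives an isomorphism
$$
\mu \; : \; (U_1'|U_2')\otimes(U_1''|U_2'')\lto(U_1|U_2),
$$
which is canonical up to sign. Theories on $P/Q$ and $A/P$ are multiplied by the rules
$$
\delta(d',d'')(U)=d'(U')+d''(U''), \qquad \delta(\D',\D'')(U)=\D'(U')\otimes\D''(U'').
$$
The construction of \cite{O} presupposes that the second rule gives a determinantal theory and is associative and equivariant. So the signs are to be taken in such a way that
\begin{quote}
$(*)$ \ $\mu$ commutes with composition and with the action of $K^*$, is associative for any chain of four lattices, and is the identity if $Q=P$ or $P=A$.
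\end{quote}
We fix any such signs. They exist by proposition \ref{exist} below.

\begin{defin}[\cite{O}]
Let $A,B$ be lattices, and let $P$ be a lattice contained in both. Then $[[A|B]]$ is the $\Z$-torsor of morphisms of torsors $\Dim(A/P)\to\Dim(B/P)$, and $((A|B))$ is the $k^*$-gerbe of functors $\Det(A/P)\to\Det(B/P)$ which commute with scalars.
\end{defin}

Here one passes to the limit over $P$: for $Q\subset P$, a map or functor $F$ is identified with $\delta(\D',\D'')\mapsto\delta(\D',F\D'')$. Composition gives associative products
$$
[[A|B]]\times[[B|C]]\lto[[A|C]], \qquad ((A|B))\times((B|C))\lto((A|C)).
$$
We denote them by a dot, both on objects and on morphisms, and keep the sign $\circ$ for composition of morphisms inside one category. The group $K^*$ acts by conjugation and preserves the products.

\section{The group-like monoidal groupoid and its commutator} \label{gro}

Fix any lattice $L$. The group $G_L$ consists of the pairs $(a,d)$ with $a\in K^*$ and $d\in[[L|aL]]$, multiplied by the rule $(a,d)(b,d')=(ab,\,d\cdot ad')$. It is a central extension of $K^*$ by $\Z$. For $f,g\in K^*$ let $\psi(f,g)\in\Z$ be the commutator $\hat f\hat g\hat f^{-1}\hat g^{-1}$ of any liftings.

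The groupoid $C_L$ is the disjoint union of the gerbes $((L|aL))$, $a\in K^*$, with the tensor product
$$
(a,F)\otimes(b,F')=(ab,\,F\cdot aF'),
$$
and the same rule for morphisms. Given $f,g,h\in K^*$, choose objects $X_f,X_g,X_h$ over them and morphisms $e_{f,g},e_{f,h},e_{g,h}$, where $e_{a,b}:X_b\otimes X_a\to X_a\otimes X_b$. The commutator $\phi(f,g,h)\in k^*$ is the composite around the hexagon (we omit $\otimes$ between objects)
\begin{equation} \label{hex}
\begin{split}
X_hX_gX_f & \xrightarrow{e_{g,h}\otimes 1} X_gX_hX_f
\xrightarrow{1\otimes e_{f,h}} X_gX_fX_h
\xrightarrow{e_{f,g}\otimes 1} X_fX_gX_h \\
& \xrightarrow{1\otimes e_{g,h}^{-1}} X_fX_hX_g
\xrightarrow{e_{f,h}^{-1}\otimes 1} X_hX_fX_g
\xrightarrow{1\otimes e_{f,g}^{-1}} X_hX_gX_f .
\end{split}
\end{equation}
It does not depend on the choices. Indeed, each $e$ occurs together with its inverse, and replacing the objects by isomorphic ones conjugates the hexagon.

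In the notation of \cite{O} these are $G_{V,L}$, $C_{V,L}$, $\psi_V$ and $\phi_V$ for $V=K$, $H=K^*$.

\section{The two-dimensional symbol as a commutator} \label{two}

The leading term $\lambda(a)\,t_1^{\nu_1(a)}t_2^{\nu_2(a)}$ of $a\in K^*$ is found by taking first the lowest power of $t_2$ and then the lowest power of $t_1$. The maps $\lambda:K^*\to k^*$ and $\nu=(\nu_1,\nu_2):K^*\to\Z^2$ are homomorphisms. Put
$$
\nu_K(f,g)=\nu_1(f)\nu_2(g)-\nu_2(f)\nu_1(g).
$$
The two-dimensional tame symbol is given by the classical formula (see \cite{FP}, \cite[\S 4.1]{OZ})
\begin{equation} \label{symbol}
(f,g,h)_K=(-1)^{\beta}\;\overline{f^{\nu_K(g,h)}g^{\nu_K(h,f)}h^{\nu_K(f,g)}}, \qquad
\beta=\sum\nu_i(f)\nu_j(g)\nu_m(h).
\end{equation}
The sum runs over the six non-constant triples $(i,j,m)\in\{1,2\}^3$. The bar means reduction modulo $t_2$ and then modulo $t_1$. The product under the bar has $\nu=(0,0)$, so its reduction is its leading coefficient.

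\begin{lemma} \label{bases}
For all subquotients $V$ and all $U_1,U_2\in\Gr(V)$ one can choose non-zero vectors $\omega(U_1,U_2)\in(U_1|U_2)$ so that composition and $\mu$ send $\omega\otimes\omega$ to $\omega$, and
\begin{equation} \label{scale}
a\,\omega(U_1,U_2)=\lambda(a)^{[U_1|U_2]}\,\omega(aU_1,aU_2) \qquad \mbox{for } a\in K^*.
\end{equation}
\end{lemma}

\begin{proof}
If $V$ is a single layer, then $\Gr(V)$ consists of the modules $t_1^mt_2^jk[[t_1]]$. Every quotient $U/W$ has a basis of monomials, which we order by increasing powers of $t_1$. Let $\omega(U_1,U_2)$ send the wedge product of the basis of $U_1/W$ to that of $U_2/W$. This is independent of $W$ and compatible with composition. In these bases the map $a:U/W\to aU/aW$ is triangular with $\lambda(a)$ on the diagonal, which gives (\ref{scale}).

For general $V$ multiply the vectors of the layers by means of $\mu$. All the properties persist, by $(*)$ and the additivity of $[U_1|U_2]$.
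\end{proof}

Let $M=k[[t_1]]((t_2))$. For $u\in K^*$ let $M^u_A\in\Gr(A/P)$ be the image of $uM\cap A$. In the $j$-th layer it induces $t_1^{\nu_1(u)}t_2^jk[[t_1]]$. Define $d^u_{A,B}\in[[A|B]]$ and $F^u_{A,B}\in((A|B))$ by
$$
d^u_{A,B}\;:\;d_{M^u_A}\longmapsto d_{M^u_B}, \qquad\qquad F^u_{A,B}\;:\;\D_{M^u_A}\longmapsto\D_{M^u_B}.
$$
A functor in $((A|B))$ with a prescribed value on one object is unique up to a unique isomorphism respecting this value. We write these isomorphisms as equalities; by uniqueness they are consistent with each other. Thus
\begin{equation} \label{objects}
F^u_{A,B}\cdot F^u_{B,C}=F^u_{A,C}, \qquad aF^u_{A,B}=F^{au}_{aA,aB},
\end{equation}
and the same formulae hold for $d$.

For $u,v\in K^*$ the vector $x_A=\omega(M^v_A,M^u_A)$ is, by (\ref{yoneda}), a morphism $\D_{M^u_A}\to\D_{M^v_A}$. Let
$$
\omega^{u,v}_{A,B}=x_B/x_A\;:\;F^u_{A,B}\lto F^v_{A,B}
$$
denote the natural transformation whose component at $\D_{M^u_A}$ is $F^v_{A,B}(x_A)^{-1}\circ x_B$.

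None of this depends on $P$. Indeed, on passing to $Q\subset P$ the theories for $A$ and for $B$ acquire the same factor, coming from $P/Q$, and by lemma \ref{bases} so do $x_A$ and $x_B$. By naturality $(x_B/x_A)\cdot(x_C/x_B)=x_C/x_A$ and $(x'_B/x'_A)\circ(x_B/x_A)=(x'_B\circ x_B)/(x'_A\circ x_A)$. Therefore
\begin{equation} \label{arrows}
\omega^{u,v}_{A,B}\cdot\omega^{u,v}_{B,C}=\omega^{u,v}_{A,C}, \qquad
\omega^{v,w}_{A,B}\circ\omega^{u,v}_{A,B}=\omega^{u,w}_{A,B}.
\end{equation}

Both cocycles come from the next lemma, which counts the monomials in a rectangle.

\begin{lemma} \label{rect}
Let $a,b,c\in K^*$, $v=bu$ and $B=cA$. Then
$$
d^v_{A,B}=d^u_{A,B}-\nu_1(b)\nu_2(c), \qquad
a\,\omega^{u,v}_{A,B}=\lambda(a)^{-\nu_1(b)\nu_2(c)}\,\omega^{au,av}_{aA,aB}.
$$
\end{lemma}

\begin{proof}
By (\ref{yoneda}) and (\ref{scale}) the formulae hold with $[M^v_B|M^u_B]-[M^v_A|M^u_A]$ in place of $-\nu_1(b)\nu_2(c)$. Each layer contributes $\nu_1(b)$ to these indices. The number of layers of $B/P$ minus that of $A/P$ is $-\nu_2(c)$.
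\end{proof}

\begin{Th} \label{th1}
For all $f,g\in K^*$ we have $\psi(f,g)=-\nu_K(f,g)$.
\end{Th}

\begin{proof}
Put $\hat a=(a,d^1_{L,aL})$. By (\ref{objects}) and lemma \ref{rect},
$$
\hat a\,\hat b=(ab,\;d^1_{L,aL}\cdot d^a_{aL,abL})=(ab,\;d^1_{L,abL}-\nu_1(a)\nu_2(b)).
$$
Hence $\psi(f,g)=-\nu_1(f)\nu_2(g)+\nu_1(g)\nu_2(f)$.
\end{proof}

\begin{Th} \label{th2}
For all $f,g,h\in K^*$ we have
$$
\phi(f,g,h)=\overline{f^{\nu_K(g,h)}g^{\nu_K(h,f)}h^{\nu_K(f,g)}} .
$$
\end{Th}

\begin{proof}
Put $X_a=(a,F^1_{L,aL})$. By (\ref{objects}) we have a morphism
$$
\gamma_{a,b}=1\cdot\omega^{1,a}_{aL,abL}\;:\;X_{ab}\lto X_a\otimes X_b .
$$
In a product of three factors we omit the subscripts $(L,aL)$, $(aL,abL)$, $(abL,abcL)$. Then $X_{abc}=F^1\cdot F^1\cdot F^1$ and $X_a\otimes X_b\otimes X_c=F^1\cdot F^a\cdot F^{ab}$. There are two morphisms from the first object to the second:
\begin{align*}
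l_{a,b,c}&=(\gamma_{a,b}\otimes 1)\circ\gamma_{ab,c}
=(1\cdot\omega^{1,a}\cdot 1)\circ(1\cdot 1\cdot\omega^{1,ab}),\\
r_{a,b,c}&=(1\otimes\gamma_{b,c})\circ\gamma_{a,bc}
=(1\cdot 1\cdot a\,\omega^{1,b}_{bL,bcL})\circ(1\cdot\omega^{1,a}\cdot\omega^{1,a}).
\end{align*}
Lemma \ref{rect} gives $a\,\omega^{1,b}_{bL,bcL}=\lambda(a)^{-\nu_1(b)\nu_2(c)}\omega^{a,ab}$, and (\ref{arrows}) gives $\omega^{a,ab}\circ\omega^{1,a}=\omega^{1,ab}$. Hence
\begin{equation} \label{assoc}
r_{a,b,c}=\lambda(a)^{-\nu_1(b)\nu_2(c)}\;l_{a,b,c}.
\end{equation}

Take $e_{a,b}=\gamma_{a,b}\circ\gamma_{b,a}^{-1}$, so that $e_{a,b}^{-1}=e_{b,a}$. By definition
$$
(e_{b,a}\otimes 1)\circ l_{a,b,c}=l_{b,a,c}, \qquad (1\otimes e_{c,b})\circ r_{a,b,c}=r_{a,c,b}.
$$
By (\ref{assoc}) the second equality reads
$$
(1\otimes e_{c,b})\circ l_{a,b,c}=\lambda(a)^{\nu_K(b,c)}\;l_{a,c,b}.
$$
Identify each vertex of (\ref{hex}) with $X_{fgh}$ by means of $l$. The six arrows become the scalars
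$$
1,\quad\lambda(g)^{\nu_K(h,f)},\quad 1,\quad\lambda(f)^{\nu_K(g,h)},\quad 1,\quad\lambda(h)^{\nu_K(f,g)},
$$
and their product is the required one.
\end{proof}

Following \cite{O}, put $\sign(f,g,h)=(-1)^{\alpha}$, where
$$
\alpha=\psi(f,g)\psi(f,h)+\psi(g,f)\psi(g,h)+\psi(h,f)\psi(h,g)+\psi(f,g)\psi(f,h)\psi(g,h).
$$

\begin{Th} \label{th3}
For all $f,g,h\in K^*$ we have
$$
\sign(f,g,h)\,\phi(f,g,h)=(f,g,h)_K .
$$
\end{Th}

\begin{proof}
By theorem \ref{th2} and (\ref{symbol}) we must show that $\alpha\equiv\beta \pmod 2$. Consider $\nu(f),\nu(g),\nu(h)$ as vectors in $(\Z/2)^2$. We claim that each of $\alpha$, $\beta$ is odd precisely when these vectors are non-zero and take exactly two distinct values.

The number $\alpha$ is odd precisely when exactly two of $\psi(f,g)$, $\psi(f,h)$, $\psi(g,h)$ are odd. By theorem \ref{th1}, $\psi$ is odd precisely on pairs of distinct non-zero vectors. This proves the claim for $\alpha$.

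Modulo $2$ we have $\beta=\sum_\xi\xi(f)\xi(g)\xi(h)$, where $\xi$ runs over $\nu_1$, $\nu_2$, $\nu_1+\nu_2$. This sum counts the non-zero linear forms on $(\Z/2)^2$ which vanish on none of the three vectors. If one vector is zero, there are no such forms. Otherwise their number is $3$ minus the number of distinct vectors. This proves the claim for $\beta$.
\end{proof}

\begin{nt} {\em
The calculation gives more than the commutators. The class of $G_L$ in $H^2(K^*,\Z)$ is $-\nu_1\cup\nu_2$. By (\ref{assoc}), the class of $C_L$ in $H^3(K^*,k^*)$ is the cup product of $\lambda$ with the class of $G_L$.}
\end{nt}

\section{Choice of signs} \label{signs}

Condition $(*)$ is not automatic. When $\mu$ is compared with composition, vectors of the subspace have to be moved past vectors of the quotient in an exterior product. In \cite{OZ} this is handled by working with graded lines. For the group $K^*$ ordinary lines suffice, as we now show. We make no claim about the larger group of operators on $K$ considered in \cite{O}, which does not enter theorems \ref{th1}--\ref{th3}.

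\begin{prop} \label{exist}
The signs of the maps $\mu$ can be chosen so that $(*)$ holds.
\end{prop}

\begin{proof}
We construct directly non-zero vectors $\omega(U_1,U_2)$ which are compatible with composition, satisfy (\ref{scale}), and have $\mu(\omega\otimes\omega)=\pm\omega$. This is enough. Choose the sign of $\mu$ so that $\mu(\omega\otimes\omega)=\omega$; then every part of $(*)$ holds on these basis vectors.

Non-zero elements of a subquotient $V$ have well-defined leading terms. For $U\in\Gr(V)$ let $S(U)=\nu(U\setminus 0)\subset\Z^2$. If $U$ induces $t_1^{m_j}t_2^jk[[t_1]]$ in the $j$-th layer of $V$, then $S(U)=\{(i,j): i\ge m_j\}$.

Let $W\subset U$. For every $s\in S(U)\setminus S(W)$ choose $y_s\in U$ with $\nu(y_s)=s$ and $\lambda(y_s)=1$. In a sum $\sum c_sy_s+w$ with $c_s\in k$ and $w\in W$, the non-zero terms have distinct valuations. So the $y_s$ are independent modulo $W$, and a count in each layer shows that they form a basis of $U/W$. For the same reason another choice of the $y_s$ changes this basis by a unitriangular matrix. Let $\epsilon(U/W)\in\det U/W$ be the wedge product of the $y_s$, where the points $s=(i,j)$ are arranged {\em first by increasing $i$ and then by increasing $j$}.

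Call $W$ straight if all its $m_j$ are equal. Every element of $\Gr(V)$ contains a straight one, namely the image of $t_1^nM$ for large $n$. If $W'\subset W\subset U$ and $W$ is straight, then all of $S(U)\setminus S(W)$ precedes all of $S(W)$. Hence $\epsilon(U/W')=\epsilon(U/W)\otimes\epsilon(W/W')$. It follows that
$$
\omega(U_1,U_2)\;:\;\epsilon(U_1/W)\longmapsto\epsilon(U_2/W)
$$
does not depend on the straight $W\subset U_1\cap U_2$ and is compatible with composition.

Translation by $\nu(a)$ preserves our order on $\Z^2$ and straightness, and the elements $\lambda(a)^{-1}ay_s$ have leading coefficient $1$. So $a\,\epsilon(U/W)=\lambda(a)^{\dim U/W}\epsilon(aU/aW)$, which gives (\ref{scale}).

Finally, in an exact sequence of subquotients the $y_s$ split into a basis of the same kind for $U'/W'$ and a lifting of such a basis for $U''/W''$. Therefore $\mu(\omega\otimes\omega)=\pm\omega$.
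\end{proof}

\end{document}
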